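\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbV}{\mathbb V}
\newcommand{\bbM}{\mathbb M}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calI}{\mathcal I}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\calV}{\mathcal V}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\DI}{\mathrm D_z\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Set}[2]{\{\,#1\,;\,#2\,\}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Argmin}{Argmin}
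\DeclareMathOperator{\Lin}{Lin}

\begin{document}

\title[Nondegenerate limits of time-discretisation schemes]{Nondegenerate limits
of time-discretisation schemes for rate-independent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several time-discretisation schemes for nonconvex rate-independent systems
produce curves of unit speed that accumulate at parametrised BV-solutions. For
the usual infinite dimensional models it was left open whether the speed of a
limit curve can vanish on a set of positive measure. We prove that it cannot.
The result covers local minimisation, its relaxed version, alternate
minimisation with a penalty term and the vanishing viscosity scheme. It holds
for every initial state of finite energy, for absolutely continuous loads with
values in the dual of the energy space and for unbounded dissipation
potentials, and the convergence is uniform in the energy norm. For local
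minimisation we determine the optimal lower bound for the speed and obtain a
necessary and sufficient condition for all limits to have unit speed. Unit
speed is lost already for the Dirichlet energy with $L^1$-dissipation.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

We study time-incremental approximations of the inclusion
\begin{align}\label{eq:ris}
0\in\partial\calR(\partial_t z(t))+\DI(t,z(t)),\quad z(0)=z_0,\quad t\in[0,T],
\end{align}
for a convex, positively one-homogeneous dissipation potential $\calR$ and a
possibly nonconvex energy $\calI$ on a Hilbert space $\calZ$. Solutions may
jump. Balanced viscosity solutions (BV-solutions) resolve each jump by a viscous
transition, where the viscosity is given by the norm $\norm{\cdot}$ of a larger
space $\calV\Supset\calZ$. In parametrised form they are curves
$s\mapsto(\hat t(s),\hat z(s))$, see \cite{EM06,MZ14,MRS16,MR15}.

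The \emph{local minimisation scheme} of Efendiev and Mielke \cite{EM06} starts
at $(0,z_0)$ and, for a radius $h>0$, repeats the steps
\begin{equation}\label{eq:loc}
\begin{aligned}
z_k&\in\Argmin\Set{\calI(t_{k-1},y)+\calR(y-z_{k-1})}
{y\in\calZ,\ \norm{y-z_{k-1}}\le h},\\
t_k&=\min\{t_{k-1}+h-\norm{z_k-z_{k-1}},\,T\}
\end{aligned}
\end{equation}
until $t_k=T$. \emph{Penalised schemes} use a grid $t_k=k\tau$, where $T/\tau$
is an integer, and an inner iteration with $z_{k,0}=z_{k-1}$ and
\begin{align}\label{eq:pen}
z_{k,i}\in\Argmin\Set{\calI(t_k,y)+\Psi_\eta(y-z_{k,i-1})}{y\in\calZ},\qquad
\Psi_\eta(v)=\calR(v)+\tfrac\eta2\norm{v}^2+\tfrac12\langle\bbM v,v\rangle .
\end{align}
Here $\bbM\in\Lin(\calV,\calV^*)$ is fixed, symmetric and positive semidefinite.
We let $\tau\to0$, $\eta\to\infty$ and consider three ways of defining $z_k$:
\begin{enumerate}[(P1)]
\item $z_k$ is the weak limit of $(z_{k,i})_i$;
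\item $z_k$ is the first $z_{k,i}$ with $\norm{z_{k,i}-z_{k,i-1}}\le\delta$,
where $\eta\delta\to0$;
\item $z_k=z_{k,1}$, where $\eta\tau\to0$.
\end{enumerate}
For $\bbM=0$, (P1) is the relaxed local minimisation scheme of \cite{Kne19} and
(P3) is the vanishing viscosity scheme. The alternate minimisation scheme of
\cite{Kne19} is (P2) with a suitable $\bbM$, see Remark \ref{rem:alt}.

Our starting point is the work of Knees
\cite[Theorems 2.5, 3.7 and 4.5]{Kne19}. She treats semilinear energies with
loads in $C^1([0,T];\calV^*)$, bounded $\calR$ and initial states with
$\DI(0,z_0)\in\calV^*$; for the penalised schemes $z_0$ has to be locally stable.
She proves that subsequences of the arclength-parametrised interpolants converge
weakly to parametrised BV-solutions with $\hat t'+\norm{\hat z'}\le1$. Whether
these limits are \emph{nondegenerate}, that is $\hat t'+\norm{\hat z'}>0$ almost
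everywhere, is left open in \cite[Remark 2.6]{Kne19}. A related scheme had been
studied in \cite{Neg14}. Later work added finite elements \cite{MS19}, error
estimates under local uniform convexity \cite{MS20}, another penalisation
\cite{KS21}, unbounded dissipation potentials \cite{Sie22}, adaptive radii
\cite{AM22} and damage models \cite{BRKM22}. Sievers \cite{Sie22} points out that
his theorem gives neither nondegeneracy nor the \emph{normalization}
$\hat t'+\norm{\hat z'}=1$. These properties were known under additional
sufficient conditions, see \cite{EM06,MZ14}.

A limit curve can always be reparametrised afterwards, and a parametrisation
built from the dissipation instead of the norm is preserved in the limit
\cite{MRS16,KT18}. For \eqref{eq:loc}, however, $s/h$ counts the minimisation
steps. An interval on which the limit is at rest would mean that a fixed
proportion of the computation produces no progress in the limit. Our results are
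as follows.

\textbf{Convergence for general data:} We allow every $z_0\in\calZ$, loads in
$W^{1,1}(0,T;\calZ^*)$ and unbounded $\calR$, and we replace semilinearity by a
G\aa rding inequality. For all four schemes the discrete curves have uniformly
bounded length, and subsequences converge in $C([0,S];\R\times\calZ)$ to
parametrised BV-solutions. See Theorems \ref{thm:conv} and \ref{thm:schemes}.

\textbf{Nondegeneracy:} Every limit is nondegenerate. If the load is Lipschitz
continuous, which includes the whole setting of \cite{Kne19}, its speed is
bounded below by a positive constant (Theorem \ref{thm:speed}). For absolutely
continuous loads such a constant need not exist (Section \ref{suse:rough}).

\textbf{Normalization:} One would like every limit to be normalized. This is
false, even for $\calI(t,z)=\frac12\norm{\nabla z}_{L^2}^2-\langle\ell(t),z\rangle$
with an affine load, $\calR=\norm{\cdot}_{L^1}$ and $\calV=L^2$ (Section
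\ref{suse:quad}). We prove instead that $\hat t'+\norm{\hat z'}\ge\kappa$ for an
explicit number $\kappa\in[0,1]$ that depends on $\calR$ and the norm only. For
\eqref{eq:loc} this is the best bound valid for all energies. In particular, all
limits of \eqref{eq:loc} are normalized if and only if $\kappa=1$ (Theorem
\ref{thm:opt}).

The analysis in \cite{Kne19} rests on a uniform bound for
$\sum_k\norm{z_k-z_{k-1}}_\calZ$. For our data this bound is false (Section
\ref{suse:rough}). We replace it by a stopping argument, which discards steps of
small total length in $\calV$ and bounds the remaining ones in $\calZ$
(Proposition \ref{prop:select}). The resulting estimate can be localised, and its
derivative yields the lower bounds for the speed. Some ingredients are known.
Comparing an energy inequality with the stability of an earlier state is the
regularity argument of Mielke and Theil \cite{MT04}. The use of G\aa rding and
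Ehrling inequalities follows \cite{MZ14,MRS16,Kne19}, and so does the passage to
the limit by lower semicontinuity and a chain rule.

We do not treat spatial discretisation, discontinuous loads \cite{KZ19} or a
fixed penalty parameter. The passage to subsequences cannot be avoided in
general, see \cite[Section 2.4]{MS20}.

\subsection{Basic assumptions and estimates}\label{suse:ass}

The following assumptions are in force throughout. The separable Hilbert space
$\calZ$ is densely and compactly embedded in the Banach space
$(\calV,\norm{\cdot})$, with $\norm{v}\le\norm{v}_\calZ$. The norm of $\calV^*$ is
denoted by $\norm{\cdot}_*$. The potential $\calR:\calZ\to[0,\infty]$ is convex,
lower semicontinuous and positively one-homogeneous, and $\calR(v)=0$ if and only
if $v=0$. The initial state $z_0\in\calZ$ is arbitrary.

The energy satisfies $\calI(t,\cdot)\in C^1(\calZ;\R)$ and
$\calI(t,z)=\calI(0,z)+\int_0^t\partial_t\calI(r,z)\dd r$, where
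$\partial_t\calI$ is integrable in $r$ and weakly sequentially continuous in $z$.
There are $c_0\in\R$ and $m\in L^1(0,T)$ with
\begin{align}\label{ass:coer}
\norm{z}_\calZ\le\calI(t,z)+c_0,\qquad
|\partial_t\calI(t,z)|\le m(t)(\calI(t,z)+c_0).
\end{align}
Let $\rho:=1+(\calI(0,z_0)+c_0)\exp\norm{m}_{L^1}$. There are $\alpha,\Lambda>0$
and $0\le g\in L^1(0,T)$ such that for $\norm{y}_\calZ,\norm{z}_\calZ\le\rho$
\begin{align}
\langle\DI(t,y)-\DI(t,z),y-z\rangle&\ge\alpha\norm{y-z}_\calZ^2-\Lambda\norm{y-z}^2,
\label{ass:gard}\\
|\partial_t\calI(t,y)-\partial_t\calI(t,z)|&\le g(t)\norm{y-z}_\calZ.\label{ass:pow}
\end{align}
Finally, we require that
\begin{align}\label{ass:weak}
\DI(t,\cdot):\calZ\to\calZ^*\text{ is weakly sequentially continuous for all $t$,}
\quad\text{or}\quad\calR\le C\norm{\cdot}.
\end{align}

In \cite{Kne19} one has
$\calI=\frac12\langle Az,z\rangle+\calF(z)-\langle\ell(t),z\rangle$ with a coercive
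$A$, $\calF\ge0$ and $\mathrm D\calF:\calZ\to\calV^*$ Lipschitz on bounded sets. Then
\eqref{ass:gard} follows from Young's inequality, and \eqref{ass:pow} holds with
$g=\norm{\dot\ell}_{\calZ^*}$. So that setting is included, and $\ell$ may now be
any element of $W^{1,1}(0,T;\calZ^*)$. For $\calZ=H^1(\Omega)$ this admits boundary
loads. Unidirectional potentials are admitted as well.

We write $G(t):=\int_0^tg\dd r$ and
\[
d(t,z):=\sup\Set{\langle-\DI(t,z),v\rangle-\calR(v)}{v\in\calZ,\ \norm{v}\le1}
\in[0,\infty].
\]
By duality, $d(t,z)=\dist_{\calV^*}(-\DI(t,z),\partial\calR(0))$. With the
convention $0\cdot\infty=0$,
\begin{align}\label{eq:stab}
\langle-\DI(t,z),v\rangle\le\calR(v)+d(t,z)\norm{v}\qquad\text{for all }v\in\calZ.
\end{align}

\begin{lemma}\label{lem:basic}
Let $y,z,z_n$ have $\calZ$-norm at most $\rho-1$. Then
\begin{gather}
\calI(t,y)\ge\calI(t,z)+\langle\DI(t,z),y-z\rangle
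+\tfrac\alpha2\norm{y-z}_\calZ^2-\tfrac\Lambda2\norm{y-z}^2,\label{eq:taylor}\\
\norm{\DI(t,z)-\DI(r,z)}_{\calZ^*}\le|G(t)-G(r)|.\label{eq:DIt}
\end{gather}
If $t_n\to t$ and $z_n\rightharpoonup z$ in $\calZ$, then
$\calI(t,z)\le\liminf\calI(t_n,z_n)$ and $d(t,z)\le\liminf d(t_n,z_n)$. If in
addition $\calI(t_n,z_n)\to\calI(t,z)$, then $z_n\to z$ in $\calZ$.
\end{lemma}

\begin{proof}
Integrating \eqref{ass:gard} along a segment gives \eqref{eq:taylor}. By
\eqref{ass:pow}, the function $\calI(t,\cdot)-\calI(r,\cdot)$ has Lipschitz constant
$|G(t)-G(r)|$ on the ball of radius $\rho$, whence \eqref{eq:DIt}. On this ball
\begin{align}\label{eq:dom}
|\partial_t\calI(r,\cdot)|\le|\partial_t\calI(r,0)|+\rho g(r),
\end{align}
and the right hand side is integrable. Since $z_n\to z$ in $\calV$, estimates
\eqref{eq:dom} and \eqref{eq:taylor} imply
$\calI(t_n,z_n)-\calI(t,z)\ge\frac\alpha2\norm{z_n-z}_\calZ^2+o(1)$. This proves
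both assertions on $\calI$.

For the assertion on $d$ we may assume that $d(t_n,z_n)$ is bounded, and it
suffices to show $\DI(t_n,z_n)\rightharpoonup\DI(t,z)$. Under the first
alternative in \eqref{ass:weak} this follows from \eqref{eq:DIt}. Under the second
one, \eqref{eq:stab} gives $\limsup\langle\DI(t_n,z_n),z_n-z\rangle\le0$. Then
\eqref{ass:gard} and \eqref{eq:DIt} yield $z_n\to z$ in $\calZ$, and the claim
follows.
\end{proof}

Products $f(\hat t)\hat t'$ are understood to vanish where $\hat t'=0$.

\begin{definition}\label{def:sol}
Let $(\hat t,\hat z)\in W^{1,\infty}(0,S;\R\times\calV)$ with
$\hat z\in C([0,S];\calZ)\cap W^{1,1}_{\mathrm{loc}}((0,S];\calZ)$, and let
$\mu:=d(\hat t,\hat z)$. The pair is a \emph{parametrised BV-solution} if
$\hat t(0)=0$, $\hat t(S)=T$, $\hat z(0)=z_0$, if
\[
\hat t'\ge0,\qquad\hat t'+\norm{\hat z'}\le1,\qquad\hat t'\mu=0
\qquad\text{almost everywhere,}
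\]
and if for all $s\in[0,S]$
\begin{align}\label{eq:edi}
\calI(\hat t(s),\hat z(s))+\int_0^s\calR(\hat z')+\mu\norm{\hat z'}\dd\sigma
=\calI(0,z_0)+\int_0^s\partial_t\calI(\hat t,\hat z)\hat t'\dd\sigma.
\end{align}
It is \emph{nondegenerate}, \emph{uniformly nondegenerate} or \emph{normalized}
if its speed $\hat t'+\norm{\hat z'}$ is almost everywhere positive, bounded below
by a positive constant, or equal to one, respectively.
\end{definition}

For $\xi\in\partial\calR(0)$ let
$\calN(\xi):=\Set{v\in\calZ}{\calR(v)=\langle\xi,v\rangle}$ be the closed convex
cone of velocities that the force $\xi$ admits. We define $\kappa$ as the largest
number in $[0,1]$ such that
\begin{align}\label{eq:kappa}
\Bigl\lVert\sum_iv_i\Bigr\rVert\ge\kappa\sum_i\norm{v_i}
\quad\text{for all $\xi\in\partial\calR(0)$ and all finite families }
(v_i)\subset\calN(\xi).
\end{align}
Thus $\kappa=1$ means that the norm is additive on each $\calN(\xi)$. A
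compatibility condition of this kind appears as a sufficient condition in
\cite{EM06,MZ14}. For a Hilbert space $\calV$ it says that each $\calN(\xi)$ is
contained in a ray. For the $\ell^1$-norm $\calR$ on Euclidean $\R^n$ one has
$\kappa=n^{-1/2}$. For $\calR=\norm{\cdot}_{L^1}$, $\calV=L^2(\Omega)$ and
$\calZ=H^1_0(\Omega)$, nonnegative functions with disjoint supports show that
$\kappa=0$.

\section{An arclength estimate relying on a stopping argument}

We first isolate the property of the schemes that the analysis uses.

\begin{definition}\label{def:traj}
Fix $\beta\ge0$. Let $(t_k,z_k)_{0\le k\le N}\subset[0,T]\times\calZ$ start at
$(0,z_0)$, and put $v_k:=z_k-z_{k-1}$ and $\mu_k:=d(t_k,z_k)$. The sequence is a
\emph{discrete trajectory} if each step is either a \emph{loading step}, with
$t_k>t_{k-1}$ and $v_k=0$, or a \emph{relaxation step}, with $t_k=t_{k-1}$,
$v_k\ne0$ and
\begin{align}\label{eq:step}
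\calI(t_k,z_k)+\calR(v_k)+\bigl(\mu_k\norm{v_k}-\beta\norm{v_k}^2\bigr)_+
\le\calI(t_k,z_{k-1}).
\end{align}
It is \emph{complete} if $t_N=T$. It has \emph{fineness} $h$ if
\begin{align}\label{eq:fine}
\max_k\bigl(t_k-t_{k-1}+\norm{v_k}\bigr)\le h\quad\text{and}\quad
\sum_k\min\{1,\mu_{k-1}\}(t_k-t_{k-1})\le h.
\end{align}
\end{definition}

Constants $C$ depend on the data and on $\beta$, but not on the trajectory. For
$j\le n$ we abbreviate
\[
L_{j,n}=\sum_{k=j+1}^n\norm{v_k},\quad
R_{j,n}=\sum_{k=j+1}^n\calR(v_k),\quad
\Gamma_{j,n}=G(t_n)-G(t_j),\quad
Y_{j,n}=\max_{j\le k\le n}\norm{z_k-z_j}_\calZ.
\]

\begin{proposition}[Basic estimates]\label{prop:basic}
For every discrete trajectory and all $j\le n$,
\begin{gather}
\norm{z_n}_\calZ+R_{0,n}\le\calI(t_n,z_n)+c_0+R_{0,n}\le\rho-1,\label{eq:apriori}\\
\calI(t_n,z_n)+R_{j,n}+\sum_{k=j+1}^n\mu_k\norm{v_k}\le\calI(t_j,z_j)
+\sum_{k=j+1}^n\Bigl(\int_{t_{k-1}}^{t_k}\partial_t\calI(r,z_k)\dd r
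+\beta\norm{v_k}^2\Bigr).\label{eq:sum}
\end{gather}
\end{proposition}

\begin{proof}
The quantity $\calI(t_k,z_k)+c_0+R_{0,k}$ does not increase in a relaxation step.
In a loading step it grows at most by the factor $\exp\int_{t_{k-1}}^{t_k}m$, by
\eqref{ass:coer} and Gronwall's lemma. This gives \eqref{eq:apriori}. Summation of
\eqref{eq:step} gives \eqref{eq:sum}.
\end{proof}

Note that \eqref{eq:apriori} uses only the descent property
$\calI(t_k,z_k)+\calR(v_k)\le\calI(t_k,z_{k-1})$ of the relaxation steps.

\begin{lemma}\label{lem:run}
There is $C_0\ge1$ with the following property. If $j<n$, $\mu_j<\infty$ and
$\mu_k\ge\mu_j$ for $j<k<n$, then
\begin{align}\label{eq:run1}
Y_{j,n}\le C_0\bigl(\Gamma_{j,n}+L_{j,n}+(\mu_j-\mu_n)_+\bigr).
\end{align}
If also $\mu_n\ge\mu_j$, then
\begin{align}\label{eq:run2}
\sum_{k=j+1}^n(\mu_k-\mu_j)\norm{v_k}\le C_0\bigl(\Gamma_{j,n}^2+L_{j,n}^2\bigr).
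\end{align}
\end{lemma}

\begin{proof}
We drop the indices $j,n$ from $L,\Gamma,Y$. Let $j<i\le n$ and $y=z_i-z_j$. Then
$\calR(y)\le R_{j,i}$ and $\norm{y}\le L_{j,i}$. By \eqref{eq:taylor},
\eqref{eq:DIt} and \eqref{eq:stab} at $(t_j,z_j)$,
\[
\calI(t_i,z_i)\ge\calI(t_j,z_j)+\int_{t_j}^{t_i}\partial_t\calI(r,z_j)\dd r
-R_{j,i}-\mu_jL_{j,i}-\Gamma Y+\tfrac\alpha2\norm{y}_\calZ^2-\tfrac\Lambda2L^2.
\]
We insert this into \eqref{eq:sum} for the indices $j,i$. The dissipation cancels,
and by \eqref{ass:pow} the two power terms differ by at most $\Gamma Y$. Hence
\begin{align}\label{eq:two}
\sum_{k=j+1}^i(\mu_k-\mu_j)\norm{v_k}+\tfrac\alpha2\norm{z_i-z_j}_\calZ^2
\le2\Gamma Y+(\beta+\tfrac\Lambda2)L^2.
\end{align}
The sum is at least $-(\mu_j-\mu_n)_+L$. Taking the maximum over $i$ and applying
Young's inequality gives \eqref{eq:run1}. Inserting \eqref{eq:run1} into
\eqref{eq:two} with $i=n$ gives \eqref{eq:run2}, after enlarging $C_0$.
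\end{proof}

The next proposition contains the main estimate. Let
$\omega(h):=\sqrt h+\sup\Set{G(t)-G(r)}{|t-r|\le2\sqrt h}$, so that
$\omega(h)\to0$ as $h\to0$.

\begin{proposition}\label{prop:select}
Let $p<n$, $\mu_p<\infty$ and $\theta\in(0,1]$. There is a set
$\calB\subset\{p+1,\dots,n\}$ such that
\begin{align}\label{eq:select}
\sum_{k\in\calB}\norm{v_k}\le\theta\,\Gamma_{p,n},\qquad
\sum_{p<k\le n,\ k\notin\calB}\norm{v_k}_\calZ
\le C\bigl(\mu_p+L_{p,n}+\theta^{-1}\Gamma_{p,n}\bigr),
\end{align}
with $C$ independent of $\theta$. If the trajectory has fineness $h\le1$, then for
all $p\le k_0\le\dots\le k_q\le n$
\begin{align}\label{eq:almostBV}
\sum_{i=1}^q\norm{z_{k_i}-z_{k_{i-1}}}_\calZ
\le C\bigl(\mu_p+L_{p,n}+\Gamma_{p,n}+q\,\omega(h)\bigr).
\end{align}
\end{proposition}

\begin{proof}
Put $j_0=p$. Given $j_l$, let $j_{l+1}$ be the first $k\in(j_l,n]$ with
\begin{align}\label{eq:stop}
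\mu_k\le\mu_{j_l}+2C_0\bigl(L_{j_l,k}+\theta^{-1}\Gamma_{j_l,k}\bigr),
\end{align}
and stop if there is none. All $\mu_{j_l}$ are finite. Let $\calB$ consist of the
indices in $(p,n]$ that are not selected, and let $j(k)$ be the last selected
index not exceeding $k$. For $k\in\calB$ and $j=j(k)$ we have
\begin{align}\label{eq:bad}
\mu_i-\mu_j>2C_0\bigl(L_{j,i}+\theta^{-1}\Gamma_{j,i}\bigr)
\qquad\text{for }j<i\le k.
\end{align}

We claim that $L_{j,k}\le\theta\Gamma_{j,k}$. Otherwise let $k$ be the first index
of $\calB$ for which this fails. If $j<i\le k$, $x\in(L_{j,i-1},L_{j,i}]$ and
$x\le\theta\Gamma_{j,k}$, then $\Gamma_{j,i}\ge x/\theta$. For $i<k$ this is the
minimality of $k$, and for $i=k$ it is obvious. Therefore
\[
\sum_{i=j+1}^k\Gamma_{j,i}\norm{v_i}\ge\int_0^{\theta\Gamma_{j,k}}\frac x\theta\dd x
=\frac\theta2\Gamma_{j,k}^2,
\qquad\text{and also}\qquad
\sum_{i=j+1}^kL_{j,i}\norm{v_i}\ge\frac12L_{j,k}^2.
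\]
As $L_{j,k}>0$, \eqref{eq:bad} now yields
$\sum_{i=j+1}^k(\mu_i-\mu_j)\norm{v_i}>C_0(L_{j,k}^2+\Gamma_{j,k}^2)$, contrary to
\eqref{eq:run2}. This proves the claim. Summing it over the maximal runs of
$\calB$ gives the first estimate in \eqref{eq:select}.

Since all $\mu_k$ are nonnegative, \eqref{eq:stop} implies
\[
\sum_l(\mu_{j_l}-\mu_{j_{l+1}})_+\le\mu_p+\sum_l(\mu_{j_{l+1}}-\mu_{j_l})_+
\le\mu_p+2C_0\bigl(L_{p,n}+\theta^{-1}\Gamma_{p,n}\bigr).
\]
By \eqref{eq:bad}, estimate \eqref{eq:run1} applies to each pair $j_l<j_{l+1}$.
Hence
\begin{align}\label{eq:sumY}
\sum_lY_{j_l,j_{l+1}}\le C\bigl(\mu_p+L_{p,n}+\theta^{-1}\Gamma_{p,n}\bigr).
\end{align}
The second estimate in \eqref{eq:select} follows, because
$\norm{v_{j_{l+1}}}_\calZ\le2Y_{j_l,j_{l+1}}$.

For \eqref{eq:almostBV} take $\theta=1$. Let $k\in\calB$ and $j=j(k)$. We show that
$\Gamma_{j,k}\le\omega(h)$. This is clear if $\Gamma_{j,k}\le\sqrt h$. Otherwise let
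$i_0$ be the first index with $\Gamma_{j,i_0}>\sqrt h$. By \eqref{eq:bad},
$\mu_{i-1}>\sqrt h$ for $i_0<i\le k$. Thus \eqref{eq:fine} gives
$t_k-t_{i_0}\le\sqrt h$ and $t_k-t_{i_0-1}\le2\sqrt h$. Together with
$\Gamma_{j,i_0-1}\le\sqrt h$ this proves the bound. By \eqref{eq:run1} and the claim
above, $\norm{z_k-z_{j(k)}}_\calZ\le2C_0\omega(h)$ for all $p\le k\le n$. The
$\calZ$-variation of $k\mapsto z_{j(k)}$ is bounded by \eqref{eq:sumY}, and
\eqref{eq:almostBV} follows.
\end{proof}

In the next statement $\dist$ refers to the norm of $\calV$.

\begin{proposition}[Arclength estimate]\label{prop:length}
For $\xi\in\partial\calR(0)$ and $\varepsilon\in(0,1]$ there is
$C_{\varepsilon,\xi}$ such that, whenever $p<n$ and $\mu_p<\infty$,
\begin{align}\label{eq:face}
\sum_{k=p+1}^n\dist(v_k,\calN(\xi))\le\varepsilon(\mu_p+L_{p,n}+\Gamma_{p,n})
+C_{\varepsilon,\xi}\bigl(R_{p,n}-\langle\xi,z_n-z_p\rangle\bigr).
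\end{align}
In particular, there is a constant $C_*$ with
\begin{align}\label{eq:loclength}
L_{p,n}\le\mu_p+\Gamma_{p,n}+C_*R_{p,n}.
\end{align}
Every discrete trajectory, also one with $\mu_0=\infty$, satisfies
\begin{align}\label{eq:length}
L_{0,N}+\sum_{k=1}^N\mu_k\norm{v_k}\le C.
\end{align}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:select} with $\theta=\varepsilon/2$. For $k\in\calB$ use
$\dist(v_k,\calN(\xi))\le\norm{v_k}$. For the other indices use Lemma
\ref{lem:ehrling} with the parameter $\varepsilon\theta/(2C)$, where $C$ is the
constant in \eqref{eq:select}. As $\calR-\xi\ge0$, summation gives \eqref{eq:face}.
Since $\calN(0)=\{0\}$, the choice $\xi=0$, $\varepsilon=1/2$ gives
\eqref{eq:loclength}.

By \eqref{eq:sum} and \eqref{eq:dom},
$\sum_{k\le n}\mu_k\norm{v_k}\le C+\beta L_{0,n}^2$ for every $n$. It remains to bound
$L_{0,N}$. If $L_{0,N}>1$, let $n$ be the first index with $L_{0,n}>1$. Then
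$L_{0,n}\le1+2\rho$, so $\sum_{k\le n}\mu_k\norm{v_k}\le C$ and $\mu_p\le C$ for some
$p\le n$. Now \eqref{eq:loclength} and \eqref{eq:apriori} bound $L_{p,N}$.
\end{proof}

\section{Convergence of discrete trajectories}

\subsection{Passage to the limit}

Let $h$ run through a null sequence. For each $h$ let
$(t_k^h,z_k^h)_{0\le k\le N_h}$ be a complete discrete trajectory of fineness $h$,
with $\beta$ independent of $h$. We often omit the superscript. Put
$s_k:=t_k+L_{0,k}$ and $S_h:=s_{N_h}$. Let $(\hat t_h,\hat z_h)$ be the piecewise
affine curve with value $(t_k,z_k)$ at $s_k$, extended as a constant beyond $S_h$.
It has unit speed on $(0,S_h)$. Let $\bar\mu_h:=\mu_k$ on $(s_{k-1},s_k]$ if step
$k$ is a relaxation step, and $\bar\mu_h:=0$ elsewhere.

\begin{theorem}\label{thm:conv}
There is a subsequence along which $S_h\to S\in[T,\infty)$ and
$(\hat t_h,\hat z_h)$ converges uniformly in $\R\times\calV$. For every such
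subsequence the limit $(\hat t,\hat z)$ is a parametrised BV-solution, and with
$\mu=d(\hat t,\hat z)$
\begin{align}\label{eq:strong}
\hat z_h\to\hat z\ \text{ in }C([0,S];\calZ),\qquad
\bar\mu_h\to\mu\ \text{ in }L^1(0,S).
\end{align}
Moreover, $\norm{\hat z'}=1$ almost everywhere on $\{\mu>0\}$, and
\begin{align}\label{eq:incl}
0\in\partial(\calR+\mu\norm{\cdot})(\hat z')+\DI(\hat t,\hat z)
\quad\text{almost everywhere.}
\end{align}
If $d(0,z_0)<\infty$, then $\hat z\in W^{1,1}(0,S;\calZ)$.
\end{theorem}

\begin{proof}
\emph{Step 1: Compactness and complementarity.} The first assertion follows from
\eqref{eq:apriori}, \eqref{eq:length} and the Arzel\`a--Ascoli theorem. The limit
has the required values at $0$ and $S$, the function $\hat t$ is nondecreasing,
and $\hat t(b)-\hat t(a)+\norm{\hat z(b)-\hat z(a)}\le b-a$ for $a<b$. For indices
$k(h)$ with $s_{k(h)}\to s$ we have $t_{k(h)}\to\hat t(s)$ and
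$z_{k(h)}\rightharpoonup\hat z(s)$ in $\calZ$. By Lemma \ref{lem:basic}, $\mu$ is
lower semicontinuous. We may pass to further subsequences, since all claimed limits
are determined by $(\hat t,\hat z)$.

For $s\in(s_{k-1},s_k]$ put $p_h(s)=k$ if step $k$ is a relaxation step, and
$p_h(s)=k-1$ otherwise. Let $e_h:=\min\{1,\mu_{k-1}\}$ on loading intervals and
$e_h:=0$ elsewhere. By \eqref{eq:fine}, $\int e_h\le h$, so we may assume $e_h\to0$
almost everywhere. With Lemma \ref{lem:basic} we obtain for almost all $s\in(0,S)$
\begin{align}\label{eq:mulsc}
\mu_{p_h(s)}-\bar\mu_h(s)\to0,\qquad\mu(s)\le\liminf\bar\mu_h(s).
\end{align}
If $\mu(s)>0$ at such a point, then $s$ eventually lies in a relaxation interval.
So $\hat t_h'\to0$ almost everywhere on $\{\mu>0\}$. As $\hat t_h'$ converges
weakly$*$ to $\hat t'$ in $L^\infty$, we get $\hat t'\mu=0$.

\emph{Step 2: Regularity.} By \eqref{eq:length} and Fatou's lemma,
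$\liminf\mu_{p_h(a)}<\infty$ for almost all $a$. Fix such an $a$ and a partition of
$[a,S]$, and apply \eqref{eq:almostBV} with $p=p_h(a)$ to nodes approaching the
partition points. Weak lower semicontinuity shows that the $\calZ$-variation of
$\hat z$ on $[a,S]$ is at most $C(1+\liminf\mu_{p_h(a)})$. If $d(0,z_0)<\infty$, the
same argument works with $a=0$ and $p=0$.

The derivative of $\hat z$ on $(a,S)$ is thus a $\calZ$-valued measure of finite
variation. It vanishes on Lebesgue null sets, because $\hat z$ is Lipschitz in
$\calV$ and $\calV^*$ separates the points of $\calZ$. Hilbert spaces have the
Radon--Nikodym property, so $\hat z\in W^{1,1}(a,S;\calZ)$. In particular $\hat z'$
exists almost everywhere and $\hat t'+\norm{\hat z'}\le1$.

\emph{Step 3: The energy identity.} Let $s\in[0,S]$ and $s_{k(h)}\to s$. We use
\eqref{eq:sum} with $j=0$ and $n=k(h)$. The terms containing $\beta$ add up to at
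most $Ch$.

The power term equals $\int_0^{t_{k(h)}}\partial_t\calI(r,y_h(r))\dd r$, where
$y_h=z_k$ on $(t_{k-1},t_k]$. For all but countably many $r$ the set
$\hat t^{-1}(r)$ is a single point $\sigma(r)$, and then
$y_h(r)\rightharpoonup\hat z(\sigma(r))$. By \eqref{eq:dom}, dominated convergence
and a change of variables, the power term tends to
$P(s):=\int_0^s\partial_t\calI(\hat t,\hat z)\hat t'\dd\sigma$.

The three terms
\begin{align}\label{eq:three}
\calI(t_{k(h)},z_{k(h)}),\qquad R_{0,k(h)},\qquad
\sum_{k\le k(h)}\mu_k\norm{v_k}=\int_0^{s_{k(h)}}\bar\mu_h\dd\sigma
\end{align}
have lower limits not smaller than
\begin{align}\label{eq:threelim}
\calI(\hat t(s),\hat z(s)),\qquad\int_0^s\calR(\hat z')\dd\sigma,\qquad
\int_0^s\mu\dd\sigma,
\end{align}
respectively. For the first this is Lemma \ref{lem:basic}, and for the third it is
\eqref{eq:mulsc} with Fatou's lemma. For the second, subadditivity and weak lower
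semicontinuity of $\calR$ give the lower bound
$\sum_i\calR(\hat z(\sigma_i)-\hat z(\sigma_{i-1}))$ for every partition of $[0,s]$.
On refining the partition, the difference quotients converge to $\hat z'$ in
$\calZ$ almost everywhere, and Fatou's lemma applies again. Consequently
\begin{align}\label{eq:upper}
\calI(\hat t(s),\hat z(s))+\int_0^s\calR(\hat z')+\mu\dd\sigma\le\calI(0,z_0)+P(s).
\end{align}

Conversely, apply the chain rule (Lemma \ref{lem:chain}) on $[a,s]$ together with
\eqref{eq:stab}, and let $a\downarrow0$. Since
$\liminf_{a\downarrow0}\calI(\hat t(a),\hat z(a))\ge\calI(0,z_0)$, we find
\begin{align}\label{eq:lower}
\calI(\hat t(s),\hat z(s))+\int_0^s\calR(\hat z')+\mu\norm{\hat z'}\dd\sigma
\ge\calI(0,z_0)+P(s).
\end{align}
As $\norm{\hat z'}\le1$, both \eqref{eq:upper} and \eqref{eq:lower} are equalities.
This proves \eqref{eq:edi} and $\mu\norm{\hat z'}=\mu$. It also shows that each term
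in \eqref{eq:three} converges to its counterpart in \eqref{eq:threelim}.
Differentiating \eqref{eq:edi} gives
\begin{align}\label{eq:contact}
\langle-\DI(\hat t,\hat z),\hat z'\rangle=\calR(\hat z')+\mu\norm{\hat z'}
\quad\text{almost everywhere,}
\end{align}
which together with \eqref{eq:stab} is \eqref{eq:incl}.

\emph{Step 4: Strong convergence.} By the convergence of the energies and Lemma
\ref{lem:basic},
\begin{align}\label{eq:nodes}
s_{k(h)}\to s\quad\Longrightarrow\quad z_{k(h)}\to\hat z(s)\ \text{ in }\calZ.
\end{align}
Hence $\hat z_h(\sigma_h)\to\hat z(s)$ in $\calZ$ whenever $\sigma_h\to s$. On the
compact interval $[0,S]$ this means that $\hat z$ is continuous in $\calZ$ and that
the convergence is uniform. Finally, $(\mu-\bar\mu_h)_+\to0$ in $L^1(0,S)$ by
\eqref{eq:mulsc} and dominated convergence. Together with
$\int_0^{S_h}\bar\mu_h\to\int_0^S\mu$ this completes the proof of \eqref{eq:strong}.
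\end{proof}

\subsection{Lower bounds for the speed}

\begin{theorem}\label{thm:speed}
Let $(\hat t,\hat z)$ be a limit as in Theorem \ref{thm:conv}.
\begin{enumerate}[(a)]
\item The limit is nondegenerate. Its speed equals one almost everywhere on
$\{\mu>0\}$, and almost everywhere on $\{\mu=0\}$
\begin{align}\label{eq:nondeg}
1\le\bigl(1+g(\hat t)\bigr)\hat t'+C_*\calR(\hat z').
\end{align}
\item If $g\in L^\infty(0,T)$, the limit is uniformly nondegenerate. If moreover
$\calR\le C_\calR\norm{\cdot}$ on the domain of $\calR$, then
$\hat t'+\norm{\hat z'}\ge1/\max\{1+\norm{g}_{L^\infty},C_*C_\calR\}$.
\item Almost everywhere $\norm{\hat z'}\ge\kappa(1-\hat t')$, and hence
$\hat t'+\norm{\hat z'}\ge\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
On $\{\mu>0\}$ everything follows from Theorem \ref{thm:conv}. Put
$\gamma:=(G\circ\hat t)'=g(\hat t)\hat t'$. By \eqref{eq:strong} and
\eqref{eq:mulsc} we may assume that $\mu_{p_h(a)}\to0$ for almost all
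$a\in\{\mu=0\}$. Fix such an $a\in(0,S)$ at which \eqref{eq:contact} holds and at
which $\hat t$, $\hat z$, $G\circ\hat t$ and $\int_0^\cdot\calR(\hat z')$ have the
derivatives $\hat t'(a)$, $\hat z'(a)\in\calZ$, $\gamma(a)$ and $\calR(\hat z'(a))$.
This excludes only a null set. Then
\[
\xi(a):=-\DI(\hat t(a),\hat z(a))\in\partial\calR(0),\qquad
\calR(\hat z'(a))=\langle\xi(a),\hat z'(a)\rangle.
\]
For $b\in(a,S)$ let $p=p_h(a)$ and $n=p_h(b)$. By the definition of $s_k$ and
Step 3 above,
\[
L_{p,n}\to b-a-(\hat t(b)-\hat t(a)),\qquad
\Gamma_{p,n}\to\int_a^b\gamma\dd\sigma,\qquad
R_{p,n}\to\int_a^b\calR(\hat z')\dd\sigma.
\]
In each of the following estimates we let $h\to0$, divide by $b-a$ and let
$b\downarrow a$.

(a) From \eqref{eq:loclength} we obtain
$1-\hat t'(a)\le\gamma(a)+C_*\calR(\hat z'(a))$, which is \eqref{eq:nondeg}. If
$\hat t'(a)=0$, then $\gamma(a)=0$, and hence $\hat z'(a)\ne0$.

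(b) The explicit bound follows from \eqref{eq:nondeg}. For general $\calR$, estimate
\eqref{eq:almostBV} with $q=1$ gives $\norm{\hat z'(a)}_\calZ\le C(1+\gamma(a))\le C$.
Suppose that $\hat t'(a_i)+\norm{\hat z'(a_i)}\to0$ for a sequence of points as
above. Then $\hat z'(a_i)\rightharpoonup0$ in $\calZ$. The forces $\xi(a_i)$ lie on
the continuous curve $-\DI(\hat t,\hat z)$, which is compact in $\calZ^*$. Thus
$\calR(\hat z'(a_i))=\langle\xi(a_i),\hat z'(a_i)\rangle\to0$, contrary to
\eqref{eq:nondeg}.

(c) Approximating each $v_k$ by elements of $\calN(\xi(a))$ and using
\eqref{eq:kappa}, we get
\[
\kappa L_{p,n}\le\norm{z_n-z_p}+2\sum_{k=p+1}^n\dist\bigl(v_k,\calN(\xi(a))\bigr).
\]
With \eqref{eq:face} this leads to
\[
\kappa(1-\hat t'(a))\le\norm{\hat z'(a)}+2\varepsilon(1+\gamma(a))
+2C_{\varepsilon,\xi(a)}\bigl(\calR(\hat z'(a))-\langle\xi(a),\hat z'(a)\rangle\bigr).
\]
The last term vanishes and $\varepsilon$ is arbitrary.
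\end{proof}

\begin{remark}
Let $\calV$ be a Hilbert space with Riesz map $\bbV$, as in \cite{Kne19}. Since
$\norm{\hat z'}=1$ where $\mu>0$, the inclusion \eqref{eq:incl} reads
$0\in\partial\calR(\hat z')+\mu\bbV\hat z'+\DI(\hat t,\hat z)$. So the viscous
multiplier is $\mu$ itself, and by \eqref{eq:strong} it is the $L^1$-limit of the
discrete ones. Under the hypotheses of \cite{Kne19}, Theorem \ref{thm:speed}(b)
shows that the limit is a bi-Lipschitz reparametrisation of a normalized solution.
\end{remark}

\section{Application to the approximation schemes}

\begin{lemma}\label{lem:stat}
Let $z$ and $y=z+v$ have $\calZ$-norm at most $\rho-1$, and let
$\calI(t,y)+\calR(v)\le\calI(t,z)$. Assume that
$-\DI(t,y)\in\partial\calR(v)+\zeta+e$, where $\zeta,e\in\calV^*$ satisfy
$\langle\zeta,v\rangle=\norm{\zeta}_*\norm{v}$ and $\norm{e}_*\le c\norm{v}$. Then
$d(t,y)\le\norm{\zeta}_*+c\norm{v}$, and the step from $(t,z)$ to $(t,y)$ satisfies
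\eqref{eq:step} with $\beta=2c+\Lambda/2$.
\end{lemma}

\begin{proof}
Every $\xi\in\partial\calR(v)$ belongs to $\partial\calR(0)$ and satisfies
$\langle\xi,v\rangle=\calR(v)$. This gives the bound for $d$, and then
$\langle-\DI(t,y),v\rangle\ge\calR(v)+d(t,y)\norm{v}-2c\norm{v}^2$. Now apply
\eqref{eq:taylor} with the roles of $y$ and $z$ exchanged, and recall the descent
assumption.
\end{proof}

To each scheme we associate the polygon in $\R\times\calZ$ that joins its iterates,
including the inner ones, in the order in which time and state are updated. It is
parametrised by arclength with respect to $|t|+\norm{z}$.

\begin{theorem}\label{thm:schemes}
Under the assumptions of Section \ref{suse:ass}, the schemes \eqref{eq:loc} and
(P1)--(P3) are well defined, and their polygons have uniformly bounded length. The
scheme \eqref{eq:loc} reaches $T$ after at most $1+C/h$ steps. For $h\to0$,
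respectively for parameters as specified in (P1)--(P3), a subsequence of the
polygons converges uniformly in $\R\times\calZ$. Every such limit is a
nondegenerate parametrised BV-solution with the properties stated in Theorems
\ref{thm:conv} and \ref{thm:speed}.
\end{theorem}

\begin{proof}
We split each step into a state update and a time update and delete trivial
updates. Every state update is a descent step, so \eqref{eq:apriori} holds
inductively. Minimisers exist by Lemma \ref{lem:basic} and the direct method. We
check Definition \ref{def:traj}.

\emph{Local minimisation.} Let $v=z_k-z_{k-1}$. The indicator function of the ball
$\{\norm{\cdot}\le h\}$ is continuous at $0$, so the sum rule gives
$-\DI(t_{k-1},z_k)\in\partial\calR(v)+\zeta$ with $\zeta$ normal to this ball at $v$.
This means $\zeta\in\calV^*$ and $\langle\zeta,v\rangle=h\norm{\zeta}_*$. In
particular $\zeta=0$ if $\norm{v}<h$. Lemma \ref{lem:stat} applies with $c=0$. Time
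advances only if $\norm{v}<h$, and then $d(t_{k-1},z_k)=0$. So the trajectory has
fineness $h$. While $t_k<T$, its length is $kh$, and \eqref{eq:length} bounds the
number of steps.

\emph{Penalised schemes.} For an inner increment $v$, Lemma \ref{lem:stat} applies
with $\zeta\in\eta\,\partial(\frac12\norm{\cdot}^2)(v)$ and $e=\bbM v$. Thus $\beta$
does not depend on $\eta$ or $\tau$. Comparison with the previous iterate bounds
$\frac\eta2\norm{v}^2$ by the decrease of the energy. Hence
\[
\norm{v}\le(2\rho/\eta)^{1/2},\qquad
d(t_k,z_{k,i})\le(\eta+\norm{\bbM})\norm{z_{k,i}-z_{k,i-1}}.
\]
By \eqref{eq:length}, the inner loop of (P2) terminates. The sum in
\eqref{eq:fine} is at most $\tau+T(\eta+\norm{\bbM})\delta$ for (P2), and at most
$\tau+C\tau(\eta+\norm{\bbM})$ for (P3). The term $\tau$ accounts for the first
loading step. In both cases the fineness tends to zero.

For (P1) we argue by induction on $k$. Estimate \eqref{eq:length}, applied to finite
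parts of the $k$-th inner loop, shows that this loop has finite length. So
$z_{k,i}\rightharpoonup z_k$ in $\calZ$, and $d(t_k,z_k)=0$ by Lemma
\ref{lem:basic}. Summing the descent inequalities and using lower semicontinuity
gives $\calI(t_k,z_k)+\calR(z_k-z_{k,i})\le\calI(t_k,z_{k,i})$. The tail of the loop
may therefore be replaced by a single step from $z_{k,i}$ to $z_k$, which satisfies
\eqref{eq:step}. We choose the tails so that their total length is at most $\tau$.
The result is a complete discrete trajectory of fineness
$\max\{\tau,(2\rho/\eta)^{1/2}\}$. Its interpolant is within $O(\tau)$ of the full
polygon in $\R\times\calV$, so both have the same limits. Any prescribed iterate can
be retained by cutting later. Hence \eqref{eq:nodes} holds for all iterates, and the
full polygons converge uniformly in $\R\times\calZ$.
\end{proof}

\begin{remark}
By \eqref{eq:nodes}, the piecewise affine and piecewise constant interpolants used
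in \cite[Sections 2 and 3]{Kne19} converge uniformly in $\R\times\calZ$ to the same
limits. For \eqref{eq:loc} the proof uses only descent and first order optimality.
It therefore covers stationary points as in \cite{Sie22}, and variable radii
$h_k\le h$ with $\sum_kh_k=\infty$.
\end{remark}

\begin{remark}\label{rem:alt}
In \cite[Section 4]{Kne19} the energy $\calE(t,u,z)$ depends on $u$ through
$\frac12\langle\mathbb Cu,u\rangle+\langle\mathbb Bz-\ell_u(t),u\rangle$, with
$\mathbb C$ coercive and $\mathbb B$ bounded on $\calV$. Let $u(t,z)$ be the
minimiser in $u$ and $\calI(t,z):=\calE(t,u(t,z),z)$. Under the assumptions made
there, $\calI$ is semilinear up to a function of $t$ and satisfies our hypotheses.
Completing the square gives
\[
\calE(t,u(t,z),y)=\calI(t,y)+\tfrac12\langle\bbM(y-z),y-z\rangle,
\qquad\bbM=\mathbb B^*\mathbb C^{-1}\mathbb B.
\]
So alternate minimisation with a penalty term is (P2), and the iterates
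$u(t_k,z_{k,i-1})$ converge uniformly to $u(\hat t,\hat z)$. In contrast to
\cite{Kne19}, we do not include the increments of $u$ in the arclength.
\end{remark}

\section{Examples}

\subsection{Optimality of the bound for the speed}

\begin{theorem}\label{thm:opt}
Fix $\calZ$, $\calV$ and $\calR$. If $\kappa<1$, then for every $\varepsilon>0$ there
is a convex energy for which a limit of \eqref{eq:loc} has speed at most
$\kappa+\varepsilon$ on an interval. Consequently, all limits of \eqref{eq:loc} are
normalized, for all energies and initial states as in Section \ref{suse:ass}, if
and only if $\kappa=1$.
\end{theorem}

\begin{proof}
Choose $\xi\in\partial\calR(0)$ and nonzero $y_1,\dots,y_n\in\calN(\xi)$ with
$\sum\norm{y_i}=1$ and $\norm{\sum y_i}\le\kappa+\varepsilon$. Let
$e_i=y_i/\norm{y_i}$ and $r=\max\norm{e_i}_\calZ$. Let $\Pi$ be a bounded projection
of $\calV$ onto the span $W$ of the $e_i$. Put $z_0=0$ and
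\[
\calI(z):=\tfrac12\norm{z-\Pi z}_\calZ^2+\bigl(\norm{\Pi z}_\calZ^2-r^2\bigr)_+^3
-\langle\xi,z\rangle.
\]
This energy is convex and coercive, and its derivative is weakly continuous. It
satisfies \eqref{ass:gard} because
$\norm{v-\Pi v}_\calZ^2\ge\frac12\norm{v}_\calZ^2-C\norm{v}^2$.

For all $y,z$ we have $\calI(y)+\calR(y-z)\ge-\langle\xi,z\rangle$. Equality holds if
$y\in W$, $\norm{y}_\calZ\le r$ and $y-z\in\calN(\xi)$. Take a sequence $i(l)$ in which
each $i$ has asymptotic frequency $\norm{y_i}$. Then $t_k=0$ and
$z_k=h\sum_{l\le k}e_{i(l)}$ solve \eqref{eq:loc} as long as $kh\le1$. However the
scheme is continued, every limit satisfies $\hat t(s)=0$ and $\hat z(s)=s\sum y_i$ on
$[0,1]$. The last assertion follows together with Theorem \ref{thm:speed}(c).
\end{proof}

\subsection{Loss of normalization for uniformly convex energies}\label{suse:quad}

The previous example uses nonunique minimisers. The next one shows that the time
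update in \eqref{eq:loc} is enough to destroy the normalization. Let $\calV$ be a
Hilbert space with inner product $(\cdot,\cdot)$ and Riesz map $\bbV$.

\begin{proposition}\label{prop:quad}
Let $A\in\Lin(\calZ,\calZ^*)$ be symmetric and coercive, and let
$\xi\in\partial\calR(0)$. Suppose that $u,v\in\calN(\xi)$ satisfy $u\ne v$,
$\norm{u}=\norm{v}=1$ and $Av=\lambda\bbV u$ for some $\lambda>0$. For
\[
\calI(t,z)=\tfrac12\langle Az,z\rangle-\langle\xi+tA(u+v),z\rangle,\qquad z_0=0,
\]
the iterates of \eqref{eq:loc} are unique, and the limit is
$(\hat t,\hat z)(s)=\frac s3(1,u+v)$ on $[0,3T]$. Its speed is
$\frac13(1+\norm{u+v})<1$. Such $A,\xi,u,v$ exist whenever $\kappa<1$.
\end{proposition}

\begin{proof}
By strict convexity, the iterates are unique and are characterised by the first
order conditions. Assume that $(t_{3j},z_{3j})=jh(1,u+v)$, which is true for $j=0$.
Until $T$ is reached, the next three steps are as follows.

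First, $-\DI(t_{3j},z_{3j})=\xi\in\partial\calR(0)$. So the state stays fixed and
time advances to $(j+1)h$. Second,
\[
-\DI\bigl((j+1)h,z_{3j}+hu\bigr)=\xi+hAv=\xi+\lambda\bbV(hu),
\qquad\xi\in\partial\calR(hu).
\]
So the increment is $hu$ and time stays fixed. Third,
$-\DI((j+1)h,z_{3j}+hu+hv)=\xi\in\partial\calR(hv)$. So the increment is $hv$ and time
stays fixed again. This closes the induction and identifies the limit.

If $\kappa<1$, some $\calN(\xi)$ contains distinct unit vectors $u,v$. They are
linearly independent, since $\calR(u)+\calR(-u)>0$. Replacing $v$ by
$(u+v)/\norm{u+v}$, we may assume $(u,v)>0$. Let $\Pi$ be the $\calV$-orthogonal
projection onto their span, and let $Qz:=\Pi z-(z,v)v$. Then
\[
\langle Az,y\rangle:=(z-\Pi z,y-\Pi y)_\calZ+(Qz,Qy)+\frac{(u,z)(u,y)}{(u,v)}
\]
is symmetric and coercive on $\calZ$, and $Av=\bbV u$.
\end{proof}

For a concrete case let $\Omega$ be a bounded smooth domain, $\calZ=H_0^1(\Omega)$,
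$\calV=L^2(\Omega)$, $\calR=\norm{\cdot}_{L^1}$, $A=-\Delta$ and $\xi\equiv1$. Then
$\calN(\xi)$ is the cone of nonnegative functions. Take $0\le u\in C_c^\infty(\Omega)$
with $\norm{u}=1$, and let $v$ be the positive multiple of $(-\Delta)^{-1}u$ with
norm one. By the strong maximum principle $v>0$ in $\Omega$, so $v\ne u$. The load is
smooth and $z_0$ is stable. Thus all assumptions of \cite{Kne19} hold, and the limit
is not normalized.

\subsection{The role of the regularity of the data}\label{suse:rough}

Let $\calV=\ell^2$ with unit vectors $e_i$, let $Ae_i=2^ie_i$, and let
$\norm{z}_\calZ^2=\sum2^iz_i^2$. Put $c_1:=e^{-1/2}-e^{-1}$. We use the following
observation twice: on the interval $[2^{-i-1},2^{-i}]$, the $i$-th coordinate of the
curve $r\mapsto e^{-rA}y$ changes by $c_1|y_i|$.

\emph{Initial states of finite energy.} Let $\calR=\norm{\cdot}$,
$\calI=\frac12\langle Az,z\rangle$ and $z_0=\sum i^{-1}2^{-i/2}e_i\in\calZ$. Then
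$d(0,z_0)=\infty$, so every limit has $\mu>0$ near $s=0$. There \eqref{eq:incl} reads
$(1+\mu)\hat z'=-A\hat z$. Hence $\hat z(s)=e^{-r(s)A}z_0$ with
$r(s)=\int_0^s(1+\mu)^{-1}\dd\sigma>0$. By the observation and the divergence of
$\sum1/i$, the curve $\hat z$ has infinite variation in $\calZ$. So the discrete
lengths in $\calZ$ are unbounded, and $W^{1,1}_{\mathrm{loc}}((0,S];\calZ)$ cannot be
replaced by $W^{1,1}(0,S;\calZ)$ in our results.

\emph{Absolutely continuous loads.} Let $\calR(v)=\sum2^{-i}|v_i|$,
$\xi=\sum2^{-i}e_i$ and $z_0=0$. Choose disjoint intervals $J_n\subset(0,T)$ of length
$4^{-n}T$. Let $w(0)=0$, let $\dot w=y^n:=e_1+\dots+e_n$ on $J_n$, and let $\dot w=0$
elsewhere. Then $\ell:=\xi+Aw$ belongs to $W^{1,1}(0,T;\calV^*)$. For
$\calI=\frac12\langle Az,z\rangle-\langle\ell(t),z\rangle$, the scheme (P1) with
$\bbM=0$ yields
\[
z_{k,i}=w(t_k)-(1+A/\eta)^{-i}\bigl(w(t_k)-w(t_{k-1})\bigr),\qquad z_k=w(t_k).
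\]
Indeed, these increments have nonnegative coordinates, so they lie in $\calN(\xi)$
and satisfy the optimality conditions. Hence every limit satisfies
$\hat z=w\circ\hat t$, and its part over $J_n$ has length $(1+\sqrt n)|J_n|$.

For $[t_{k-1},t_k]\subset J_n$, the inner loop is, up to a translation and the factor
$-\tau$, the implicit Euler polygon for $e^{-rA}y^n$ with step $1/\eta$. By the
observation, its length is at least $(c_1n-o(1))\tau$ as $\eta\to\infty$. So
$\hat t^{-1}(\overline{J_n})$ has length at least $c_1n|J_n|$, and the mean speed on
this interval is at most $(1+\sqrt n)/(c_1n)$. The limit is nondegenerate, but not
uniformly so. Thus the hypothesis $g\in L^\infty$ in Theorem \ref{thm:speed}(b)
cannot be dropped.

\appendix
\section{An Ehrling inequality and a chain rule}

\begin{lemma}\label{lem:ehrling}
For $\xi\in\partial\calR(0)$ and $\varepsilon>0$ there is $C>0$ such that for all
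$v\in\calZ$
\[
\dist(v,\calN(\xi))\le\varepsilon\norm{v}_\calZ+C\bigl(\calR(v)-\langle\xi,v\rangle\bigr).
\]
\end{lemma}

\begin{proof}
Otherwise, by homogeneity, there are $v_n$ with $\norm{v_n}_\calZ=1$ and
$1\ge\dist(v_n,\calN(\xi))>\varepsilon+n(\calR(v_n)-\langle\xi,v_n\rangle)$. A
subsequence converges to some $v$, weakly in $\calZ$ and strongly in $\calV$. Lower
semicontinuity gives $v\in\calN(\xi)$, whereas $\dist(v,\calN(\xi))\ge\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $\hat t:[a,b]\to[0,T]$ be nondecreasing and Lipschitz, and let
$\hat z\in W^{1,1}(a,b;\calZ)$ with $\norm{\hat z}_\calZ\le\rho-1$. Then
\[
\calI(\hat t(b),\hat z(b))-\calI(\hat t(a),\hat z(a))
=\int_a^b\langle\DI(\hat t,\hat z),\hat z'\rangle
+\partial_t\calI(\hat t,\hat z)\hat t'\dd s.
\]
\end{lemma}

\begin{proof}
For a partition $(\sigma_i)$ of $[a,b]$, the left hand side equals
\[
\sum_i\int_{\sigma_{i-1}}^{\sigma_i}
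\langle\DI(\hat t(\sigma_{i-1}),\hat z(s)),\hat z'(s)\rangle
+\partial_t\calI(\hat t(s),\hat z(\sigma_i))\hat t'(s)\dd s.
\]
Let the mesh size tend to zero, and use \eqref{eq:DIt}, \eqref{ass:pow} and the
uniform continuity of $G\circ\hat t$ and $\hat z$.
\end{proof}

\end{document}
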